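# Paging and Registration in Cellular Networks: Policies within a Factor of Two of Jointly Optimal for Arbitrary Markov Motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hajek, Mitzel, and Yang identified jointly optimal paging and registration policies for symmetric unimodal and Gaussian random walks. For general Markov motion they gave an iterative algorithm with no performance guarantee. This paper removes the assumptions on the motion. For every finite Markov mobility model, a pair of policies costing at most twice the joint optimum is computed in time polynomial in the size of the model and the time horizon. The same factor is obtained for every random walk on $\mathbb Z^d$ with bounded steps. Some loss is unavoidable unless P = NP: no factor below $19/18$ can be guaranteed in general, and exact optimization is NP-hard even for symmetric random walks on $\mathbb Z$ if unimodality is dropped. Finally, the worst-case ratio between the costs of individually optimal and jointly optimal policies is shown to equal the number of cells.

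## I. INTRODUCTION

A cellular network keeps track of a mobile station (MS) in two ways. The MS can *register*, announcing where it is, and the network can *page*, searching cells until the MS answers. Frequent registration shortens the searches but has a cost of its own. The two policies are hard to design separately, because silence from the MS carries information, and that information depends on the registration policy.

Early work fixes one policy, or a class of policies, and optimizes the rest. Timer, movement, and distance rules for registration are compared in [1]. For a given location distribution, cells should be searched in order of decreasing probability [12]. The best registration policy for an expanding search is found in [8], and a greedy state-based rule is proposed in [11].

The joint problem was studied by Hajek, Mitzel, and Yang [5]. They showed that optimal decisions need depend only on the current state, the last reported state, and the time since that report. For symmetric unimodal and Gaussian random walks, they proved that nearest-first paging and distance threshold registration are jointly optimal. For other motion they proposed optimizing the two policies alternately. They left open how far from optimal the result can be, and no efficient method with a guarantee was given.

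Later work on remote estimation has a similar shape. Threshold policies are jointly optimal under symmetry and unimodality assumptions [7], [9], [2]. For a related problem with general finite chains, Talli et al. [14] give an alternating scheme that reaches a local optimum and a global scheme that takes exponential time, and they study the complexity of that problem. I know of no earlier constant-factor guarantee for joint paging and registration.

Four results are proved here.

1. For every finite Markov model, policies within a factor of 2 of jointly optimal can be computed efficiently (Proposition 3.1). The factor approaches 1 when either paging or registration accounts for a small share of the optimal cost.
2. With $n$ cells, individually optimal policies can cost arbitrarily close to $n$ times the optimum, and never more (Proposition 4.1). This settles the question raised in [5].
3. Achieving any fixed factor below $19/18$ is NP-hard (Proposition 4.2).
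4. The factor 2 holds for all random walks with bounded steps, whereas exact optimization is NP-hard already for symmetric walks on $\mathbb Z$ (Propositions 5.1 and 5.2).

The paging orders are maximum-likelihood orders for a fictitious registration rule. Under that rule, each state pays for the delay it causes to less likely cells, and it pays by registering some of the time. Two ingredients come from machine scheduling. The positive semidefinite form behind weighted completion times was used by Skutella [13] and by Cole et al. [3], and charging a job for the delay it causes to others is central to [3]. The dynamic program in Section III-D adapts that of [5].

Section II describes the model. The algorithm is given in Section III and the lower bounds in Section IV. Random walks are treated in Section V, and Section VI concludes. The two hardness proofs are in the appendices.

## II. NETWORK MODEL

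### A. Motion and cost

The model is that of [5]. The state $X(t)$ of the MS is a Markov chain on a finite set $S$, with transition matrix $P=(p_{jj'})$ and known initial state $x_0$. The set $S$ is partitioned into $n$ cells. Write $p(j,l)$ for the probability that a step from state $j$ ends in cell $l$.

An *order* $r$ assigns distinct positions $1,2,\ldots$ to the cells. We write $r(l)$ for the position of cell $l$, and $r(j)$ for the position of the cell containing state $j$.

At each time $t\ge1$ the MS first moves. It is then paged with probability $\lambda\in(0,1)$, independently of everything else. A page using order $r$ costs $\mathcal P\,r(X(t))$, where $\mathcal P>0$. If it is not paged, the MS may register at cost $\mathcal R>0$. A page or a registration is called a *report*, and it reveals $X(t)$ to the network. Time 0 counts as a report. Costs at time $t$ are multiplied by $\beta^t$, where $0<\beta<1$.

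### B. Policies

A paging policy $u$ chooses the order for time $t$ from the reports made before $t$. A registration policy $v$ may use the whole history, the current state, and private randomness. Let $C_p(u,v)$ and $C_r(u,v)$ be the expected discounted paging and registration costs, and put
$$C(u,v)=C_p(u,v)+C_r(u,v),\qquad C^*=\inf_{u,v}C(u,v).$$

Following [5], a pair of *reduced complexity laws* (RCLs) $(f,g)$ acts as follows, $k$ steps after a report in state $i$. The network uses the order $f(i,k)$, and an unpaged MS registers if its state lies in the set $g(i,k)$. The pair is *individually optimal* if each law is optimal when the other is held fixed.

In statements about running time, all data are rational.

### C. Reporting cycles

Define
$$c=\beta\lambda\mathcal P,\qquad \gamma=\beta(1-\lambda),\qquad Q=\mathcal R/c .$$
Suppose there is a report at time 0. Let $T\ge1$ be the time at which the MS would next register if it were never paged. Let $r_k$ be the order used at time $k+1$ if no report intervenes. Pages are independent of the motion, so the expected discounted cost up to and including the next report is
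$$c\Big(\sum_{k\ge0}\gamma^k\,E[r_k(X(k+1));\,T>k]+Q\,E[\gamma^T]\Big).\tag{1}$$
Here $E[Y;F]$ denotes the expectation of $Y$ times the indicator of the event $F$.

## III. NEARLY JOINTLY OPTIMAL POLICIES

**Proposition 3.1.** *Let $0<\theta<1$. For every finite Markov model, a pair of RCLs $(f,g)$ can be computed, in time polynomial in the input length, $Q$, and $1/(1-\theta)$, such that*
$$C(f,g)\le\frac{C_p(u,v)}{\theta}+\frac{C_r(u,v)}{1-\theta}\qquad\text{for all policies }u,v.\tag{2}$$
*In particular, $\theta=1/2$ gives*
$$C(f,g)\le 2C^*,$$
*and in this case the running time can be made polynomial in the input length and $\min\{Q,\,1/(1-\gamma)\}$.*

The horizon $1/(1-\gamma)$ is at most $1/(1-\beta)$. For a fixed discount factor, the algorithm is therefore polynomial in the ordinary sense.

The proof uses an inequality for a single search, a forward construction of candidate orders, a comparison over one reporting cycle, and a dynamic program.

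### A. An inequality for search orders

Let $\mu$ be a nonnegative vector indexed by cells. Let $\rho$ be a *maximum-likelihood order* for $\mu$, meaning one that lists the cells by decreasing $\mu_l$, with ties broken arbitrarily. Define
$$\xi_l=\frac12+\frac1{\mu_l}\sum_{l':\,\rho(l')>\rho(l)}\mu_{l'},\tag{3}$$
with $\xi_l=1/2$ if $\mu_l=0$. Then $0<\xi_l<n$. Apart from the term $1/2$, $\xi_l$ is the delay that cell $l$ causes to later cells, per unit of its own mass.

**Lemma 3.1.** *If $0\le\nu\le\mu$ and $r$ is any order, then*
$$\sum_l\nu_l\big(\rho(l)-\tfrac12\big)+\sum_l(\nu_l-\theta\mu_l)\,\xi_l\;\le\;\frac1\theta\sum_l\nu_l\big(r(l)-\tfrac12\big).$$

*Proof.* Write $\nu_l=y_l\mu_l$ with $0\le y_l\le1$, and let $\Gamma_{ll'}=\min\{\mu_l,\mu_{l'}\}$. The matrix $\Gamma$ is positive semidefinite, because
$$\Gamma_{ll'}=\int_0^\infty I_{\{\mu_l>s\}}I_{\{\mu_{l'}>s\}}\,ds .$$

For each pair of distinct cells, the order $r$ delays one of the two by one position. Hence
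$$\sum_l\nu_l\big(r(l)-\tfrac12\big)\ge\frac12\sum_{l,l'}\min\{\nu_l,\nu_{l'}\}\ge\frac12\,y^{\mathsf T}\Gamma y .$$
Expanding $(y-\theta\mathbf 1)^{\mathsf T}\Gamma(y-\theta\mathbf 1)\ge0$ gives
$$\frac1{2\theta}\,y^{\mathsf T}\Gamma y\ge y^{\mathsf T}\Gamma\mathbf 1-\frac\theta2\,\mathbf 1^{\mathsf T}\Gamma\mathbf 1 .$$
Since $\rho$ sorts $\mu$,
$$(\Gamma\mathbf 1)_l=\mu_l\big(\rho(l)-\tfrac12+\xi_l\big),\qquad \mathbf 1^{\mathsf T}\Gamma\mathbf 1=2\sum_l\mu_l\xi_l .$$
Substituting these two identities proves the lemma. ∎

### B. Forward construction of candidate orders

Let
$$K=\Big\lceil\frac{4\theta Q}{1-\theta}\Big\rceil,\qquad M=\Big\lceil\frac{4\theta(Q+n)}{1-\theta}\Big\rceil,\qquad\kappa=\frac{Q+n}{M}.$$
Then
$$\kappa+\frac QK\le\frac{1-\theta}{2\theta}.\tag{4}$$

The following construction is carried out for each reported state $i$, which is omitted from the notation. Let $\rho_0$ be a maximum-likelihood order for $p(i,\cdot)$, and let $w_1$ be row $i$ of $P$.

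For $k=1,\ldots,K-1$ in turn, give each state $j$ a *balance* $a_j=0$, and perform rounds $m=1,\ldots,M$ as follows.

1. Let $A_k^m=\{j:a_j\ge n\}$. These are the states that stay silent in round $m$.
2. Let $\mu^m_l=\sum_{j\in A_k^m}w_k(j)\,p(j,l)$. Let $\rho_k^m$ be a maximum-likelihood order for $\mu^m$, and define $\xi^m$ by (3).
3. For $j\in A_k^m$, subtract from $a_j$ the charge
$$\phi_j^m=(1-\theta)\sum_l p(j,l)\,\xi^m_l .$$
For $j\notin A_k^m$, add $Q$ to $a_j$.

After the last round, set
$$w_{k+1}(j')=\frac1M\sum_{m=1}^M\sum_{j\in A_k^m}w_k(j)\,p_{jj'} .$$

Every charge lies in $[0,n]$, so every balance stays in $[0,Q+n)$. For the given $k$, define
$$h_j=\frac1M\,\#\{m:j\notin A_k^m\},\qquad \bar\phi_j=\frac1M\sum_{m:\,j\in A_k^m}\phi_j^m .$$
The final balance of $j$ is $M(Qh_j-\bar\phi_j)$. Therefore
$$Qh_j-\kappa\le\bar\phi_j\le Qh_j.\tag{5}$$

### C. Comparison over one reporting cycle

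Start the chain at $i$. Let $I_1,I_2,\ldots$ be independent and uniform on $\{1,\ldots,M\}$, and independent of the chain. Let $\tau$ be the first $k<K$ with $X(k)\notin A_k^{I_k}$, or $K$ if there is none. By induction,
$$w_k(j)=\Pr\{\tau\ge k,\ X(k)=j\}.$$
For $k\ge1$, write $\rho_k$ for the random order $\rho_k^{I_k}$.

A competing policy is described by fixed orders $r_0,r_1,\ldots$ and a time $\sigma\in\{1,2,\ldots,\infty\}$. The event $\{\sigma\le k\}$ is determined by $X(1),\ldots,X(k)$ and by randomness independent of the chain and the indices. Put $T=\min\{\sigma,\tau\}$ and
$$U=\sum_{k\ge0}\gamma^kE[\rho_k(X(k+1));T>k],\qquad U'=\sum_{k\ge0}\gamma^kE[r_k(X(k+1));T>k].$$

**Lemma 3.2.** *For every such competitor,*
$$U+Q\,E[\gamma^T]\le\frac{U'}\theta+\frac{Q}{1-\theta}\,E[\gamma^\sigma;\sigma\le\tau].\tag{6}$$

*Proof.* Fix $1\le k<K$. Let $y_j=\Pr\{\sigma>k\mid\tau\ge k,\,X(k)=j\}$, with $y_j=0$ if $w_k(j)=0$. By the Markov property and the independence of $I_k$,
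$$\nu_l^m:=\Pr\{T>k,\ X(k+1)\in l\mid I_k=m\}=\sum_{j\in A_k^m}w_k(j)\,y_j\,p(j,l).$$
Thus $0\le\nu^m\le\mu^m$.

Apply Lemma 3.1 to $\mu^m$, $\nu^m$, and $r_k$, and average over $m$. The average of the second sum in that lemma is
$$\sum_jw_k(j)\,\frac{y_j-\theta}{1-\theta}\,\bar\phi_j=\sum_jw_k(j)\Big(y_j-\frac\theta{1-\theta}(1-y_j)\Big)\bar\phi_j .$$
By (5), this is at least
$$Q\Pr\{\tau=k<\sigma\}-\kappa\Pr\{\tau\ge k,\,\sigma>k\}-\frac{\theta Q}{1-\theta}\Pr\{\sigma\le k=\tau\}.$$
Since $\{\tau\ge k,\sigma>k\}\subset\{T>k-1\}$, we obtain
$$\begin{aligned}
&E[\rho_k(X(k+1))-\tfrac12;\,T>k]+Q\Pr\{\tau=k<\sigma\}\\
&\quad\le\frac1\theta E[r_k(X(k+1))-\tfrac12;\,T>k]+\frac{\theta Q}{1-\theta}\Pr\{\sigma\le k=\tau\}+\kappa\Pr\{T>k-1\}.
\end{aligned}\tag{7}$$

For $k=0$, the optimality of $\rho_0$ gives
$$E[\rho_0(X(1))-\tfrac12]\le\frac1\theta E[r_0(X(1))-\tfrac12].\tag{8}$$

Let $W=\sum_{k=0}^{K-1}\gamma^k\Pr\{T>k\}$. The terms of this sum are nonincreasing, so
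$$Q\gamma^K\Pr\{\tau=K<\sigma\}\le Q\gamma^K\Pr\{T>K-1\}\le\frac QK\,W.\tag{9}$$

Multiply (7) by $\gamma^k$, sum over $1\le k<K$, and add (8) and (9). The result is
$$U+Q\,E[\gamma^\tau;\tau<\sigma]\le\frac{U'}\theta+\frac{\theta Q}{1-\theta}E[\gamma^\tau;\sigma\le\tau]+\Big(\kappa+\frac QK-\frac{1-\theta}{2\theta}\Big)W .$$
The last term is nonpositive by (4). Also $\gamma^\tau\le\gamma^\sigma$ when $\sigma\le\tau$. Adding $Q\,E[\gamma^\sigma;\sigma\le\tau]$ to both sides gives (6). ∎

### D. Dynamic programming equations

Consider an auxiliary *lottery system*. At every time without a page, a fresh uniform index $m$ is shown to the MS and the network before the MS decides whether to register.

- Immediately after a report in state $i$, the order for the next time is the order $\rho_0$ built for $i$.
- If that report was $k$ steps ago, with $1\le k<K$, and the MS stays silent, the order for the next time is $\rho_k^m$.
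- At $k=K$, an unpaged MS must register.

Choosing when to register in this system is a finite discounted Markov decision problem. With $\rho_0^m=\rho_0$, its optimality equations are
$$\begin{aligned}
H_k^m(i,j)&=\beta\sum_{j'}p_{jj'}\Big[\lambda\big(\mathcal P\rho_k^m(j')+V(j')\big)+(1-\lambda)J_{k+1}(i,j')\Big],&&0\le k<K,\\
J_k(i,j)&=\frac1M\sum_m\min\{\mathcal R+V(j),\,H_k^m(i,j)\},&&1\le k<K,\\
J_K(i,j)&=\mathcal R+V(j),\qquad V(i)=H_0^1(i,i).
\end{aligned}$$
By the standard theory [10, Ch. 6], these equations have a unique solution, which can be found by linear programming. Moreover, $V(i)$ is the least cost from a report in state $i$ over all randomized, history-dependent registration policies.

The lottery can be removed by the method of conditional expectations.

**Lemma 3.3.** *From this solution, one can compute in polynomial time a pair of RCLs whose cost from each initial state $i$ is at most $V(i)$.*

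*Proof.* Fix $i$. Let $f(i,1)=\rho_0$, and let $q_1$ be row $i$ of $P$. For $k=1,\ldots,K-1$ in turn, choose $m$ such that
$$\sum_jq_k(j)\min\{\mathcal R+V(j),\,H_k^m(i,j)\}\le\sum_jq_k(j)J_k(i,j).\tag{10}$$
Such an $m$ exists because the right side is the average over $m$ of the left side. Set
$$f(i,k+1)=\rho_k^m,\qquad g(i,k)=\{j:\mathcal R+V(j)\le H_k^m(i,j)\},$$
$$q_{k+1}(j')=\sum_{j\notin g(i,k)}q_k(j)\,p_{jj'} .$$
Finally, set $g(i,K)=S$.

Let $L_k$ be the expected discounted cost of following $(f,g)$ until the next report, or until just before the registration decision at time $k$ if that comes first. Include a terminal cost $V$ in the first case and $J_k$ in the second. Then $L_1=V(i)$. The difference $L_k-L_{k+1}$ equals $\gamma^k$ times the right side of (10) minus its left side, and so is nonnegative.

Thus $L_K\le V(i)$. But $L_K$ is the cost of one full cycle of $(f,g)$ with terminal cost $V$. This inequality holds for every $i$, and each cycle discounts by a factor of at most $\beta$. Iterating over cycles proves the lemma. ∎

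### E. Proof of Proposition 3.1

Let $(f,g)$ be given by Lemma 3.3, and fix any $(u,v)$. To prove (2), it suffices to exhibit one registration policy for the lottery system whose cost is at most the right side of (2).

Let the MS simulate the system governed by $(u,v)$, using its actual motion and actual page arrivals. When unpaged, it registers in each of the following cases:

- the simulated MS registers;
- its state lies outside $A_k^m$, where $k<K$ is the time since its own last report, $m$ is the current index, and the sets are those built for the state of that report;
- $k=K$.

Every simulated report is then also an actual report.

Condition on the entire history through an actual report at time $s$. Until the next actual report, the simulated network observes only silence. It therefore uses a fixed sequence of orders $r_0,r_1,\ldots$. The time $\sigma$ at which the simulated MS would next register in the absence of pages, measured from $s$, satisfies the assumptions of Section III-C.

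By (1), the expected actual cost of this cycle is $\beta^sc\,(U+Q\,E[\gamma^T])$. During the same cycle, the simulated system incurs expected paging cost $\beta^scU'$ and expected registration cost $\beta^scQ\,E[\gamma^\sigma;\sigma\le\tau]$. Apply Lemma 3.2 and sum over the actual cycles, which partition time. This proves (2).

The construction has at most $|S|KM$ rounds. If $D$ is a common denominator of the entries of $P$, then $(MD)^k$ is a common denominator of $w_k$. Each balance is a sum of polynomially many fractions formed from these data. Hence all numbers have polynomial length. The linear program also has polynomial size, which gives the first running time bound.

For the second bound, let $\theta=1/2$. There is nothing more to prove if $Q\le n/(1-\gamma)$. Otherwise, replace the forward construction by
$$M=1,\qquad K=\Big\lceil\frac{\ln Q}{1-\gamma}\Big\rceil,\qquad A_k^1=S,$$
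and let $\rho_k$ be a maximum-likelihood order for $X(k+1)$. Then $\tau=K$, and for $k<K$,
$$E[\rho_k(X(k+1));\sigma>k]\le E[r_k(X(k+1))]\le E[r_k(X(k+1));\sigma>k]+n\Pr\{\sigma\le k\}.$$
Summing with weights $\gamma^k$ and using $n/(1-\gamma)<Q$ gives
$$U\le U'+Q\,E[\gamma^\sigma;\sigma\le\tau].$$
Since $Q\gamma^K\le1\le U'$, we also have
$$Q\,E[\gamma^T]\le U'+Q\,E[\gamma^\sigma;\sigma\le\tau].$$
So (6) holds with $\theta=1/2$, and the rest of the proof is unchanged. ∎

Trying several values of $\theta$ sharpens the bound.

**Corollary 3.1.** *Let $q\ge3$ be an integer. Apply Proposition 3.1 with $\theta=1/q,\ldots,(q-1)/q$, and keep the cheapest pair. For all $(u,v)$, its cost is at most*
$$\frac q{q-2}\Big(\sqrt{C_p(u,v)}+\sqrt{C_r(u,v)}\Big)^2 .$$

*Proof.* Let $\theta^*=\sqrt{C_p}/(\sqrt{C_p}+\sqrt{C_r})$ and $\theta=\lceil(q-2)\theta^*\rceil/q$. Then $\theta\ge\frac{q-2}{q}\theta^*$ and $1-\theta\ge\frac{q-2}q(1-\theta^*)$. Substitute in (2). ∎

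## IV. LIMITS OF ITERATIVE AND OTHER ALGORITHMS

### A. Individually optimal policies

The alternating algorithm of [5] never increases the cost. If it is started from the pair in Proposition 3.1, it therefore keeps the factor of 2. Individual optimality alone gives only the trivial guarantee, as shown next. No limit is imposed here on the time between reports.

**Proposition 4.1.** *Among models with $n\ge2$ cells, the supremum of $C(f,g)/C^*$ over individually optimal pairs $(f,g)$ is exactly $n$.*

*Proof.* Let $C_0=\lambda\mathcal P\beta/(1-\beta)$. Every page searches at least one cell, so $C^*\ge C_0$. Never registering costs at most $nC_0$ under any paging law. Hence an individually optimal pair costs at most $nC^*$.

For the lower bound, let the states be pairs $(l,l')$, where $l$ is the current cell and $l'$ is the next cell. From $(l,l')$ the MS moves to $(l',l'')$. The new coordinate $l''$ equals $n$ with probability $1-\epsilon$, and is otherwise uniform on $\{1,\ldots,n-1\}$. Take $x_0=(n,n)$ and $Q=n-1-\epsilon$, where $0<\epsilon<1$.

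Let $g$ register exactly when $l'=n$. Let $f$ search the known next cell first if there was a report at the previous time, and use the order $1,2,\ldots,n$ otherwise.

Under $g$, silence leaves the next cell uniform on $\{1,\ldots,n-1\}$. So $f$ is optimal for $g$. Under $f$, registering at time $t$ affects only the order at time $t+1$. It costs $\beta^tcQ$ and saves $\beta^tc(l'-1)$ on average. So $g$ is optimal for $f$.

Counting registrations gives
$$C(f,g)\ge C_0\big(1+\gamma(1-\epsilon)Q\big).$$
Never registering and always searching cell $n$ first gives $C^*\le C_0(1+\epsilon n)$. The ratio of these bounds tends to $n$ as $\epsilon\to0$ and $\gamma\to1$. ∎

### B. Hardness of approximation

It is natural to ask whether the factor 2 can be replaced by $1+\epsilon$ for every $\epsilon>0$. Unless P = NP, it cannot.

**Proposition 4.2.** *For every fixed $\alpha<19/18$, it is NP-hard to approximate $C^*$ within a factor $\alpha$. This holds even when $Q$ and $1/(1-\beta)$ are bounded by a polynomial in $|S|$.*

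The proof is in Appendix A. The cost of a pair of RCLs given by finite tables can be found by solving a linear system. Finding such a pair within a factor $\alpha$ of optimal is therefore NP-hard as well.

## V. RANDOM WALK MODELS

Now let $S=\mathbb Z^d$, with one state per cell, and let the MS take independent steps with distribution $b$. If $d=1$ and $b$ is symmetric and unimodal, nearest-first paging with a distance threshold is jointly optimal [5]. The first result below needs neither assumption on $b$, and holds in every dimension.

**Proposition 5.1.** *Fix $d$, and let $b$ be any distribution supported in $[-D,D]^d$. Translation invariant RCLs with $C(f,g)\le2C^*$ can be computed in time polynomial in the input length, $D$, and $Q$.*

*Proof.* Take $\theta=1/2$ and $K=\lceil4Q\rceil$. For $K$ steps after a report at the origin, the walk stays in a box of $n=(2KD+1)^d$ cells. Carry out the construction of Section III-B for $i=0$, using at stage $k$ only the states reachable in $k$ steps. Translate the result to the other reported states.

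Lemma 3.1 uses only the fact that the competing order assigns distinct positive integers to these cells, so Lemma 3.2 still holds. By translation invariance, $V$ is constant and the dynamic program is finite. Lemma 3.3 and the simulation argument of Section III-E apply without change. ∎

The second result shows that exact optimality, as obtained in [5], cannot be extended to all symmetric walks by any efficiently computable rule, unless P = NP.

**Proposition 5.2.** *Computing $C^*$ for symmetric random walks on $\mathbb Z$ is NP-hard, even when the step sizes and $Q$ are bounded by a polynomial in the number of possible steps.*

The proof is in Appendix B.

## VI. CONCLUSIONS

Joint paging and registration can be optimized efficiently to within a factor of two, with no symmetry or unimodality assumption on the motion. The resulting policies have the reduced complexity form of [5]. Individual optimality alone guarantees only a factor equal to the number of cells, and arbitrarily good approximation is NP-hard.

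The best achievable factor is not determined here. If P ≠ NP, it lies between $19/18$ and $2$, and neither end is claimed to be tight. It also remains open whether random walks admit approximation within $1+\epsilon$, and whether a constant factor is possible when a page must be completed in a bounded number of parallel rounds.

## APPENDIX A: PROOF OF PROPOSITION 4.2

We use the following theorem of Håstad [6]. Consider systems of linear equations modulo 2 with exactly three variables in each equation. For every $\delta>0$, it is NP-hard to distinguish systems in which a fraction $1-\delta$ of the equations can be satisfied from those in which at most a fraction $1/2+\delta$ can be.

Take such a system with $N$ variables. Put
$$\eta=\frac{\delta}{N+1},\qquad\beta=1-\eta,\qquad\lambda=\eta,\qquad\mathcal P=\frac1\eta,\qquad\mathcal R=L=\Big\lceil\frac{2+1/\eta}{\delta}\Big\rceil .$$
There is one idle cell, and there are two blocks of $L$ cells each, labeled 0 and 1.

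A *type* is an equation together with one of the four assignments to its variables that satisfy it. If an assignment $x$ of all the variables satisfies a fraction $s$ of the equations, then $x$ agrees with a fraction $s/4$ of the types.

At time 1 the MS draws a type uniformly. If the type gives variable $\ell$ the value $a$, then at time $\ell+1$ the MS is in a freshly chosen uniform cell of block $a$. At all other times it is in the idle cell. The state records the type, the time up to $N+2$, and the cell. The model has polynomial size, and $Q=L/\beta$.

*Suppose $x$ satisfies a fraction $1-\delta$ of the equations.* Let the MS register only at time 1, and only if its type disagrees with $x$. The network always searches the idle cell first. At time $\ell+1$ it next searches the block given by the type, if the type has been reported, and block $x_\ell$ otherwise. The MS is then always in the idle cell or in the first block searched. Since $\lambda\mathcal P=1$,
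$$C^*\le\frac1\eta+\frac{3(L+1)}2+L\,\frac{3+\delta}4\le L\Big(\frac94+2\delta\Big).$$

*Suppose no assignment satisfies more than a fraction $1/2+\delta$.* Fix any policies. Consider the order used at time $\ell+1$ if there has been no report since time 0. Write the mean position of block $a$ in this order as $L(\frac12+e_{\ell a})$. Positions are distinct, so
$$e_{\ell a}\ge0,\qquad e_{\ell0}+e_{\ell1}\ge1 .$$
Choose a random assignment $x$ with $\Pr\{x_\ell=1\}=\min\{1,e_{\ell0}\}$. Then $\Pr\{x_\ell\ne a\}\le e_{\ell a}$ for both values of $a$.

Condition on a type, and let $e$ be the sum of its three values $e_{\ell a}$. Let $\pi$ be the probability that the MS registers by time $N$, given that it is not paged by then. The probability of no report at times $1,\ldots,N$ is $(1-\lambda)^N(1-\pi)$. Whatever order is used, a fresh uniform cell of a block has mean position at least $L/2$. Since $\beta^{N+1}(1-\lambda)^N\ge1-2\delta$, the conditional cost is at least
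$$(1-2\delta)L\Big(\frac32+\pi+(1-\pi)e\Big)\ge(1-2\delta)L\Big(\frac32+\min\{1,e\}\Big).$$
By the union bound, $\min\{1,e\}$ is at least the probability that $x$ disagrees with the type. Averaging over types gives
$$C^*\ge(1-2\delta)L\Big(\frac{19}8-\frac\delta4\Big).$$

The ratio of the bounds in the two cases tends to $19/18$ as $\delta\to0$. ∎

## APPENDIX B: PROOF OF PROPOSITION 5.2

It is NP-hard to decide whether a regular graph has a clique of a given size, because independent set is NP-hard in cubic graphs [4]. Let $G$ be $d$-regular on $N\ge4$ vertices, and let the required clique size satisfy $2\le k\le d+1$. In this appendix, $d$ denotes the degree.

For a finitely supported $\mu\ge0$ on $\mathbb Z$, let
$$s(\mu)=\min_r\sum_l\mu_l\,r(l),$$
where the minimum is over orders. The function $s$ is concave and positively homogeneous. If $\mu$ is integer valued and $N_t$ is the number of points at which $\mu\ge t$, then
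$$s(\mu)=\sum_{t\ge1}\frac{N_t(N_t+1)}2.\tag{11}$$

**The walk.** Choose an integer $x_v$ for each vertex and an integer $z_e$ for each edge. Require that no nontrivial integer combination of them vanishes if the absolute values of its coefficients sum to at most 8. A greedy choice gives integers of polynomial size, since each new integer must avoid only polynomially many values. Put
$$B_0=\{\pm(z_e-x_v):v\in e\},\qquad B_1=\{\pm x_v\},\qquad B=B_0\cup B_1 .$$
Let $D=|B_0|=2dN$ and $\epsilon=1/(8|B|^4)$. The step distribution is
$$b=\omega/Z,\qquad\omega=I_{B_0}+\epsilon I_{B_1},\qquad Z=D+2N\epsilon .$$
It is symmetric.

Regard $B_1$ as the vertex set of a graph $G'$ made of two copies of $G$, one on $\{x_v\}$ and one on $\{-x_v\}$. Comparing coefficients gives two facts.

- The sets $B_0+B_0$ and $B_0+B_1$ are disjoint, because the sum of the $z$-coefficients is even in the first and odd in the second.
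- For distinct $y,y'\in B_1$, the translates $y+B_0$ and $y'+B_0$ share two points if $y$ and $y'$ are adjacent in $G'$, and none otherwise. For an edge $e=\{u,v\}$, the translates by $x_u$ and $x_v$ share $z_e$ and $x_u+x_v-z_e$, and the other copy is the mirror image. No point lies in three translates, because only two elements of $B_0$ have a given signed $z$-term.

So there are $D$ shared points in all, and each translate has $\Delta=D-2d$ unshared points. Let $n_0=|B_0+B_0|$ and
$$\Lambda=n_0D+D\Delta+\frac\Delta2+d+(\Delta^2+2d^2)k .$$
Take
$$\lambda=\tfrac12,\qquad\mathcal P=2/\beta,\qquad\mathcal R=Q=\Lambda/Z-s(b),$$
so that $c=1$ and $\gamma=\beta/2$. The value of $\beta$ is chosen below. We have $Q>0$, because $\Lambda\ge2D^2$, $Z\le D+1$, $s(b)\le D+\frac12$, and $D\ge8$.

**Reduction to two steps.** Take $x_0=0$. Suppose that at time 1 an unpaged MS at $j$ registers with probability $\pi_j$. With the best orders, paging at times 1 and 2 and registration at time 1 together cost
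$$(1+\gamma)s(b)+\gamma\Big[s\big((b(1-\pi))*b\big)+(Q+s(b))\sum_jb_j\pi_j\Big].$$
This is concave in $\pi$, so it is minimized by staying silent on some set $A\subset B$ and registering elsewhere. The bracket then equals $\Psi(A)/Z^2$, where
$$\Psi(A)=s\big((\omega I_A)*\omega\big)+\Lambda\sum_{j\in B\setminus A}\omega_j .$$

The remaining costs are nonnegative. They are at most $\beta^2(Q+|B|)/(1-\beta)$ if the MS registers at every opportunity from time 2 on. For a suitable inverse polynomial $\beta$, the value $C^*$ therefore determines $\min_A\Psi(A)$ to within $\epsilon/8$.

**Minimizing $\Psi$.** For functions supported on $B+B$, the value of $s$ changes by at most $|B|^2$ times the $\ell_1$ distance. In the expansion of $(\omega I_A)*\omega$, all terms containing $\epsilon$ therefore affect $s$ by at most $\epsilon|B|^4=1/8$. The term containing $\epsilon^2$ affects it by at most $\epsilon/8$.

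A minimizing set contains $B_0$. Indeed, ignoring the terms containing $\epsilon$, adding an element of $B_0$ to $A$ adds mass $D$ within the $n_0$ points of $B_0+B_0$. This raises $s$ by at most $n_0D$. The second term of $\Psi$ falls by $\Lambda\ge n_0D+1$.

So let $A=B_0\cup A_1$ with $A_1\subset B_1$ and $|A_1|=a$. Apart from the $\epsilon^2$ term, the convolution is
$$I_{B_0}*I_{B_0}+\epsilon\psi,\qquad\psi=(I_{B_1}+I_{A_1})*I_{B_0}.$$
The two parts have disjoint supports. The first is at least 1 on its support, and the second is at most $4\epsilon<1$. The $n_0$ points of the first part are thus searched first. To within $\epsilon/8$,
$$\Psi(A)=s(I_{B_0}*I_{B_0})+\epsilon\big[n_0D(2N+a)+s(\psi)+\Lambda(2N-a)\big].\tag{12}$$

Let $m$ be the number of edges of $G'$ inside $A_1$, and let $\chi=da-2m$ be the number of edges leaving $A_1$. The level counts of $\psi$ are
$$N_1=|B_0+B_1|,\qquad N_2=\Delta a+D,\qquad N_3=2(da-m),\qquad N_4=2m .$$
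In (11), levels 3 and 4 together contribute $d^2a^2+da+\chi^2$. By the choice of $\Lambda$, the bracket in (12) equals an explicitly computable constant plus
$$\Big(\frac{\Delta^2}2+d^2\Big)(a-k)^2+\chi^2.\tag{13}$$

Since $N\ge4$, we have $\Delta^2/2=2d^2(N-1)^2>(dk)^2$. Also $\chi\le dk$ when $a=k$. Hence (13) is minimized at $a=k$. In that case $\chi\ge k(d-k+1)\ge0$, with $\chi=k(d-k+1)$ exactly when $A_1$ is a clique.

The minimum of (13) is therefore $k^2(d-k+1)^2$ if $G$ has a clique of size $k$, and is larger by at least 1 otherwise. The resulting gap in (12) is at least $\epsilon$, while the errors total at most $\epsilon/4$ in each case. So $C^*$ decides the clique problem. ∎
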